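# Shellable skeleta and simple connectivity of coset posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodroofe proved that the coset poset of a finite group G is shellable if and only if G is complemented. We extend this to a theorem on skeleta for all finite groups. Let d be the number of non-Frattini chief factors of G. The (d−1)-skeleton of the coset poset is always pure and vertex decomposable. If G is solvable, no larger skeleton is shellable. If G is nonsolvable, the d-skeleton is also pure and vertex decomposable. We also prove that every nonsolvable group has a simply connected coset poset, which answers a question of K. S. Brown.

## 1. Introduction

All groups are finite. The *coset poset* C(G) consists of the cosets xH of proper subgroups H < G, ordered by inclusion. We identify a poset with its order complex.

The *k-skeleton* of a complex consists of its faces of dimension at most k. The *pure k-skeleton* is generated by the faces of dimension exactly k. A complex is *sequentially Cohen–Macaulay* over a field if all its pure skeleta are Cohen–Macaulay. It is *sequentially* (S_r) if every link Λ in every pure skeleton, including the link of ∅, has H̃_i(Λ) = 0 for i < min(r−1, dim Λ). The *depth* is that of the Stanley–Reisner ring: the largest n such that the (n−1)-skeleton is Cohen–Macaulay of dimension n−1.

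A chief factor A/B of G is *non-Frattini* if it is not contained in Φ(G/B). Let d(G) be the number of such factors in a chief series. This does not depend on the series [DH, A.9.13]. Put

e(G) = d(G) if G is solvable, and e(G) = d(G) + 1 otherwise.

### Previous results

* Woodroofe [W1] proved that C(G) is shellable if and only if it is sequentially Cohen–Macaulay, if and only if G is complemented. By Hall [H], "complemented" means supersolvable with elementary abelian Sylow subgroups.
* Brown [B, Proposition 11] proved that for solvable G ≠ 1, C(G) is homotopy equivalent to a wedge of a nonzero number of (d(G)−1)-spheres. We call this *Brown's theorem*. He asked for which finite groups C(G) is simply connected [B, Question 3].
* Ramras [R] proved simple connectivity for groups that are not 2-generated, for most direct and semidirect products, for S_n with n ≥ 4, and for the simple groups A₅ and PSL₂(7).
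* Shareshian and Woodroofe [SW] proved that C(G) is never contractible.
* Woodroofe [W2] found vertex decomposable skeleta of the *subgroup* lattice and characterized solvability by its depth.

### New results

In the following statements G ≠ 1.

**Theorem A.** For every G, the (e(G)−1)-skeleton of C(G) is pure of dimension e(G)−1 and vertex decomposable, hence shellable.

**Theorem B.** Let G be solvable and 0 ≤ k ≤ dim C(G). The following are equivalent:

1. k < d(G);
2. the k-skeleton of C(G) is pure and vertex decomposable;
3. it is shellable, possibly nonpure;
4. it is sequentially Cohen–Macaulay over some field.

**Theorem C.** If C(G) is sequentially (S₃) over some field, then G is complemented. This fails with (S₂) in place of (S₃).

If G is complemented, then d(G)−1 = dim C(G). So Theorem A contains the positive half of the main theorem of [W1], and Theorem C strengthens the negative half.

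**Theorem D.** The following are equivalent:

1. C(G) is simply connected;
2. the 2-skeleton of C(G) is homotopy Cohen–Macaulay of dimension 2;
3. G is nonsolvable or d(G) ≥ 3.

**Corollary E.** Over every field, depth C(G) = d(G) if G is solvable, and depth C(G) ≥ max(3, d(G)+1) otherwise. The second bound is attained for every value of d(G).

Theorems A–C do not use the classification of finite simple groups. Theorem D does. We do not determine the exact depth for every nonsolvable group, nor whether the 2-skeleton is shellable for every nonabelian simple group.

## 2. Preliminaries

For n ≥ 1, let V(n) be the class of complexes whose (n−1)-skeleton is pure of dimension n−1 and vertex decomposable. For n ≤ 0, let V(n) consist of all complexes, including {∅}. We use three standard facts.

* **(V1)** If Δ∖v ∈ V(n) and lk v ∈ V(n−1), then Δ ∈ V(n).
* **(V2)** V(n) ⊆ V(n−1), and every complex with a vertex is in V(1).
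* **(V3)** If Δ ∈ V(m) and Γ ∈ V(n), then the join Δ ∗ Γ is in V(m+n).

Indeed, for n ≥ 1, V(n) is the smallest class that satisfies (V1) and contains the simplices with at least n vertices. Then (V2) and (V3) follow by induction on the number of vertices; see also [J, Lemma 6.12]. Theorem A says that C(G) ∈ V(e(G)), which also holds for G = 1.

A *supplement* to N ⊴ G is a subgroup K with KN = G. If a maximal subgroup M is a supplement, then in a chief series through N the first term not contained in M gives a non-Frattini factor below N. If there is no proper supplement, then N ≤ Φ(G), so N is nilpotent and every chief factor below N is Frattini. Hence

**(2.1)** e(G) ≥ e(G/N), with strict inequality if and only if N has a proper supplement.

Following Brown, let C(G,N) be the poset of cosets of proper supplements to N.

**Lemma 2.1.** Suppose that L has no nontrivial solvable normal subgroup, that 1 ≠ N ⊴ L, and that L/N is solvable. Then the poset S of proper supplements to N is connected and has at least two elements. Moreover, C(L,N) is connected.

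*Proof.* By the Frattini argument, N_L(Q) ∈ S for every nontrivial Sylow subgroup Q of N. So the members of S generate L, and |S| ≥ 2.

If N = L, then S has least element 1 and is connected. Otherwise let B/N be a minimal normal subgroup of L/N. It is a p-group for some prime p.

In a given component of S, choose K so that a Sylow p-subgroup P of K∩B is as large as possible. Since (K∩B)N = B, we have P ≠ 1 and K∩B = (K∩N)P. The Frattini argument gives K = (K∩N)N_K(P). Thus N_K(P) and N_L(P) belong to S and lie in the component of K. By the choice of K, P is Sylow in N_B(P), and hence in B. So every component contains the normalizer of a Sylow p-subgroup of B. It follows that L permutes the components transitively by conjugation.

The stabilizer of a component contains every member of that component. By transitivity it contains a conjugate of each N_L(Q) above. It therefore contains N and supplements N, so it equals L. Hence S is connected.

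Finally, for x ∈ L the subposet {xK : K ∈ S} is connected. It meets the corresponding subposet for xk whenever k lies in a member of S. Such elements k generate L, so C(L,N) is connected. ∎

**Corollary 2.2.** Let L be nonsolvable, let N ⊴ L with L/N solvable, and let K be a solvable maximal subgroup of L. Then K∩N has a proper supplement in K.

*Proof.* The solvable radical R of L lies in K, since KR is solvable. Also KN = L, since N is nonsolvable. Apply Lemma 2.1 to L/R and NR/R. The maximal subgroup K/R is comparable with another proper supplement U/R. Then U < K and UN = L, so U(K∩N) = K. ∎

## 3. Intervals of subgroups

Write (H,T) for the poset of subgroups strictly between H and T. Write J ⋖ L if J is maximal in L.

Fix a chief series 1 = N_0 < … < N_r = G. Label a cover J ⋖ L by the least i with J(L∩N_i) = L. For a cover with label i,

**(3.1)** J∩N_s = L∩N_s for s < i, and L = J(L∩N_s) for s ≥ i.

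For s ≠ i we have J(L∩N_{s−1}) = J(L∩N_s). Intersecting with N_s shows that

**(3.2)** J∩N_s and L∩N_s have the same image in N_s/N_{s−1} for every s ≠ i.

The *weight* of an unrefinable chain is Σ_i min(m_i, 2), where m_i is the number of its covers with label i. Let ρ(H,T) be the least weight of an unrefinable chain from H to T. Clearly ρ(H,T) ≤ ρ(H,K) + ρ(K,T) for H < K < T.

The next lemma is a case of [W2, Theorem 4.3]. We include a direct proof.

**Lemma 3.1.** If H < T ≤ G, then (H,T) ∈ V(ρ(H,T)−1).

*Proof.* For J < L, call the subgroups J(L∩N_i) the *standard chain* from J to L. Every cover between J(L∩N_{i−1}) and J(L∩N_i) has label i. Call a family of subgroups *closed* if, whenever it contains J < L, it contains every unrefinable chain refining the standard chain from J to L.

Let P be a closed family with least element H and greatest element T > H. We show by induction on |P| that P∖{H,T} ∈ V(ρ(H,T)−1).

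For K ∈ P put K_s = H(K∩N_s) = K∩HN_s, and let τ(K) be the least s with K_s = K. Call K *regular* if K = H or K_{τ(K)−1} = T_{τ(K)−1}. A regular K lies between two consecutive terms of the standard chain from H to T.

Suppose that all members of P are regular. Let the standard chain have c strict steps, of which c′ are not covers. Then P∖{H,T} is the join of c−1 points and c′ nonempty posets, so it lies in V(c+c′−1). An unrefinable refinement of the standard chain has weight c+c′. Hence c+c′ ≥ ρ(H,T), as required.

Otherwise choose an irregular K for which

σ(K) = (|K_0|, …, |K_{τ(K)−1}|, ∞, ∞, …)

is lexicographically least, and subject to this with |K| largest. Put i = τ(K).

*Every cover J ⋖ K in P has label at least i.* If not, then K = J(K∩N_{i−1}). Hence τ(J) = i and J_{i−1} < K_{i−1}. Since J_s ≤ K_s for all s, the subgroup J is irregular with σ(J) < σ(K), a contradiction.

*Every cover K ⋖ L in P has label less than i.* Suppose its label is j ≥ i. By (3.1), L_s = K_s for s < j, and τ(L) = j. So σ(L) ≤ σ(K). Also L is irregular, since L_{i−1} = K_{i−1} ≠ T_{i−1}. This again contradicts the choice of K.

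Thus K is not an interior point of any unrefinable chain in P with weakly increasing labels. So P∖{K} is closed. The intervals of P below and above K are also closed. By induction and (V3), the link of K lies in

V(ρ(H,K) + ρ(K,T) − 2) ⊆ V(ρ(H,T) − 2).

Now apply (V1). ∎

**Proposition 3.2.** If H < G, then (H,G) ∈ V(e(G) − e(H) − 1).

*Proof.* Take an unrefinable chain from H to G, with label multiplicities m_i. By Lemma 3.1 it suffices to show that its weight is at least e(G) − e(H).

Refine the series H∩N_i to a chief series of H. Let a_i be the number of non-Frattini factors between H∩N_{i−1} and H∩N_i, so that Σ a_i = d(H). For fixed i, let a superscript ° denote images in G/N_{i−1}, and put N = N_i/N_{i−1}. As in (2.1), a_i ≥ 1 whenever H°∩N has a proper supplement in H°.

Suppose that N is non-Frattini and m_i = 0. Then N ≤ H° by (3.2). A proper supplement to N in G° meets H° in a proper supplement to N in H°, so a_i ≥ 1. Consequently

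a_i + min(m_i, 2) ≥ 1 for every non-Frattini factor N_i/N_{i−1}.

Summing over i proves the claim, unless H is solvable and G is not.

In that case take the largest i for which N is nonabelian. This factor is non-Frattini, so it suffices to show that a_i + min(m_i, 2) ≥ 2. As H is solvable, (3.2) gives m_i ≥ 1. Suppose m_i = 1, and let K ⋖ L be the cover with label i.

By (3.1) and (3.2), K° is maximal in L°, N ≤ L°, and K°∩N = H°∩N. Since G/N_i is solvable, so are L°/N and K°. By Corollary 2.2, H°∩N has a proper supplement U in K°. By Dedekind's law, U∩H° is a proper supplement to H°∩N in H°. So a_i ≥ 1. ∎

## 4. Proof of Theorem A

The argument refines Brown's homotopy analysis of extensions [B, Propositions 8–10].

Let N ⊴ G, let π: G → G/N be the quotient map, and put t = e(G/N). Set C₀(G,N) = C(G)∖C(G,N). Call a coset X *saturated* if XN = X.

For X = xH ∈ C₀(G,N), let U(X) be the poset of saturated proper cosets strictly containing XN. It is isomorphic to (πH, G/N). By Proposition 3.2,

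**(4.1)** U(X) ∈ V(t − e(πH) − 1).

**Lemma 4.1.** Assume Theorem A for G/N and for all proper subgroups of G. Then:

(a) C₀(G,N) ∈ V(t);

(b) C₀(G,N) ∪ R ∈ V(t+1) for every nonempty R ⊆ C(G,N).

*Proof.* The hypothesis is inherited by (H, H∩N) for every supplement H.

(a) Delete the nonsaturated cosets in order of decreasing size. When X = xH is deleted, all cosets below it are still present, and only saturated cosets remain above it. So its link is

C(H) ∗ {XN} ∗ U(X).

This lies in V(t) by (2.1) and (4.1). What remains at the end is C(G/N) ∈ V(t). Apply (V2) and (V1).

(b) If |R| > 1, delete a minimal member xH of R. Its link is the join of C₀(H, H∩N) with another complex, so it lies in V(t) by (a). By induction and translation we may therefore assume that R = {M}, with M a subgroup.

First delete the nonsaturated cosets not contained in M, in order of decreasing size. Their links are exactly as in (a), so they lie in V(t).

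Next delete the saturated cosets X = xH in order of increasing size. The remaining cosets below X are those contained in X∩M. This intersection is a coset of H∩M, and π(H∩M) = πH. So the link of X is

**(4.2)** C(H∩M) ∗ {X∩M} ∗ U(X),

which lies in V(t).

What remains is a cone with apex M over C₀(M, M∩N). It lies in V(t+1) by (a). Apply (V1). ∎

*Proof of Theorem A.* We use induction on |G|. Choose a minimal normal subgroup N, abelian if possible. Then t ≤ e(G) ≤ t+2.

If e(G) = t, then C(G,N) is empty by (2.1), and Lemma 4.1(a) applies. If e(G) = t+1, then C(G,N) is nonempty, and Lemma 4.1(b) applies.

Suppose e(G) = t+2. Then G/N is solvable and N is nonabelian. The normal subgroup C_G(N) embeds in G/N, so it is solvable. It is therefore trivial, by the choice of N. Hence no subgroup L containing N has a nontrivial solvable normal subgroup, since such a subgroup would centralize N. By Lemma 2.1:

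* C(L,N) is connected whenever N ≤ L ≤ G;
* there are supplements M₀ < M < G to N.

We delete all cosets not contained in M, checking that each link lies in V(t+1).

*Stage 1: nonsaturated cosets.* For a saturated coset Y = yL, allowing Y = G, put

F_Y = {X : XN = Y, X ≠ Y} ≅ C(L,N).

This poset is connected and contains Y∩M. Treat the cosets Y in order of decreasing size. Within F_Y, delete the members not contained in M in order of decreasing distance from Y∩M in the comparability graph of F_Y.

Consider the deletion of X = xH ∈ F_Y. Let R⁻ and R⁺ be the sets of remaining members of F_Y below and above X. At least one is nonempty, because X has a neighbour closer to Y∩M.

All cosets below X and outside F_Y are still present. All nonsaturated cosets above X and outside F_Y have been deleted. So the link of X is

(C₀(H, H∩N) ∪ R⁻) ∗ R⁺ ∗ W,

where W = {Y} ∗ U(X) if Y ≠ G, and W is empty if Y = G. In both cases W ∈ V(t − e(πH)).

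By Lemma 4.1, the first factor lies in V(e(πH)), and it lies in V(e(πH)+1) if R⁻ is nonempty. If R⁺ is nonempty, then R⁺ ∈ V(1). So the link lies in V(t+1).

*Stage 2: saturated cosets.* Delete these in order of increasing size. The link of X = xH is (4.2). As N ≤ H, Dedekind's law shows that H∩M₀ supplements M∩N in H∩M. It is a proper supplement, since M₀∩N < M∩N. Hence e(H∩M) ≥ e(πH)+1 by (2.1), and the link lies in V(t+1).

What remains is a cone over C(M). Since M₀ is a proper supplement to M∩N in M, we have e(M) ≥ t+1. So this cone lies in V(t+2), and (V1) completes the proof. ∎

## 5. Proofs of Theorems B and C

For solvable G, let ℓ(G) be the number of prime factors of |G|, counted with multiplicity. Then dim C(G) = ℓ(G)−1. If G is supersolvable, then C(G) is pure. Homology in this section is over an arbitrary field.

The next lemma adapts the main argument of [W1, §2.2].

**Lemma 5.1.** Let G = N ⋊ K, where N is an abelian minimal normal subgroup and K ≠ 1 is supersolvable. If ℓ(K) < j < ℓ(G), then the pure j-skeleton Σ of C(G) has H̃_{d(K)−1}(Σ) ≠ 0.

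*Proof.* Every proper supplement to N is a complement and is maximal. Its cosets lie only in faces of dimension at most ℓ(K). Hence Σ ⊆ C₀(G,N).

Every chain of saturated proper cosets extends to a chain with ℓ(G) elements, so it lies in Σ. Thus X ↦ XN retracts Σ onto C(G/N) ≅ C(K). Apply Brown's theorem. ∎

*Proof of Theorem B.* Theorem A gives (1)⇒(2), and (2)⇒(3)⇒(4) are standard. For (4)⇒(1), we prove by induction on |G| that if d = d(G) < ℓ(G), then the pure d-skeleton Σ is not Cohen–Macaulay. Let N be a minimal normal subgroup.

Suppose N ≤ Φ(G). Then a chief series has more than d factors. By (3.2), every label occurs on every unrefinable chain from 1 to G. So all facets of C(G) have dimension at least d, and Σ is the whole d-skeleton. Brown's theorem gives H̃_{d−1}(Σ) ≠ 0.

Otherwise N has a complement K, which is maximal in G and has d(K) = d−1. If d(K) < ℓ(K), then the link of K in Σ is the pure (d−1)-skeleton of C(K). By induction this is not Cohen–Macaulay. If d(K) = ℓ(K), then K is supersolvable, and K ≠ 1 because d < ℓ(G). Lemma 5.1 gives H̃_{d−2}(Σ) ≠ 0. ∎

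*Proof of Theorem C.* Suppose G is not complemented, and let H be a minimal noncomplemented subgroup. Then C(H) is the link of an unrefinable chain from H to G, with G omitted. So the top-dimensional pure skeleton Σ of C(H) is a link in a pure skeleton of C(G). It suffices to find i < min(2, dim Σ) with H̃_i(Σ) ≠ 0.

Suppose H is a p-group. It is generated by an element of order p² or by two noncommuting elements. Thus d(H) ≤ 2 and d(H) < ℓ(H). Here Σ = C(H), and Brown's theorem applies.

Otherwise H has elementary abelian Sylow subgroups and is minimal nonsupersolvable. It is solvable by Huppert's theorem on such groups. By Gaschütz's theorem every minimal normal subgroup has a complement, and so has supersolvable quotient. Hence there is a unique minimal normal subgroup N, and |N| = pᵃ with a ≥ 2.

A complement K is a complemented group acting faithfully and irreducibly on N, so O_p(K) = 1. By Lemma 5.1 it suffices to show that ℓ(K) ≤ 2.

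If K₁ < K and O_p(K₁) = 1, then NK₁ is supersolvable. So K₁ is triangularizable on N, and is therefore abelian of exponent dividing p−1. Note also that K is generated by elements of prime order.

If K is abelian and not of prime order, then its exponent divides p−1. This contradicts a ≥ 2.

If K is nonabelian, its Fitting subgroup is a noncentral p′-group. Since Φ(K) = 1, it is a product of minimal normal subgroups, each of prime order. One of these, say Z, is not centralized by some element y of prime order. Then Z⟨y⟩ is nonabelian and has trivial O_p, so it equals K. Thus ℓ(K) = 2.

For the last assertion, take the nonabelian group of order p³ and exponent p, with p odd. It is not complemented. Its coset poset is pure, two-dimensional and connected, with connected vertex links, so it is sequentially (S₂). ∎

## 6. Simple groups are the amalgams of their proper subgroups

A subgroup Q of a Sylow subgroup R of G is *strongly closed* if every G-conjugate of an element of Q that lies in R also lies in Q. We use the following consequence of the classification by Foote and Flores [FF, Theorems 1.1 and 1.2].

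**Theorem FF.** Let G be nonabelian simple. Suppose a Sylow r-subgroup R has a strongly closed subgroup Q with 1 < Q < R. Then one of the following holds.

1. r is odd, G is of Lie type in characteristic different from r, and R is abelian.
2. r = 3 and G ≅ G₂(q) with 3 ∤ q.
3. G is PSU₃(q), Sz(q) or ²G₂(q), in characteristic r.
4. (G,r) is (J₂,3), (Co₂,5), (Co₃,5), (HS,5), (McL,5), (J₄,11) or (J₃,3).

We also use three facts from the Atlas [At].

* In a sporadic group or the Tits group, each element g of odd prime order is conjugate to a power of g other than g.
* The Sylow subgroups in case 4, except that of J₃, have prime exponent. So do the odd-order Sylow subgroups of the Tits group.
* Each 3-element of J₃ is conjugate to its inverse.

Standard facts about groups of Lie type are taken from [GLS, Chapters 2–3] and [MT, Part III].

**Proposition 6.1.** Let G be nonabelian simple. Let A ⊆ G be invariant under conjugation and contain all involutions. Suppose A∩K is a subgroup for every K < G. Then A = G.

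*Proof.* We begin with three observations.

(a) A contains every proper subgroup generated by elements of A. So it suffices to treat elements of prime-power order.

(b) A∩K ⊴ K for every K < G. Taking K = N_G(R) shows that if x ∈ A normalizes a subgroup R with 1 < R < G, then [R,x] ⊆ A.

(c) A∩R is strongly closed in every Sylow subgroup R. By Theorem FF, A contains all 2-elements, except possibly when G is PSU₃(2ⁿ) or Sz(2ⁿ).

**Alternating groups, sporadic groups and the Tits group.** Let r be an odd prime. Assume inductively that A contains the Sylow subgroups for all smaller primes.

An element g of order r is conjugate to another of its powers. For sporadic groups and the Tits group this was stated above. For A_n and r ≥ 5 it holds because all generators of ⟨g⟩ are conjugate in S_n. For r = 3 it holds because elements of order 3 are real in A_n when n ≥ 5.

Since |Aut⟨g⟩| = r−1, some element of a Sylow subgroup for a smaller prime normalizes ⟨g⟩ and acts on it nontrivially. By (b), g ∈ A.

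Let R be a Sylow r-subgroup. If R is generated by elements of order r, then R ⊆ A. This covers A_n, the Tits group, and case 4 of Theorem FF apart from J₃. In J₃, each 3-element is inverted by a 2-element and so lies in A by (b). In all other sporadic cases, R ⊆ A by (c) and Theorem FF.

**Groups of Lie type.** Write G = 𝐆^F/Z(𝐆^F), where 𝐆 is a simple, simply connected algebraic group in characteristic p. Let B = UH be a Borel subgroup of G, with U a Sylow p-subgroup and H a Cartan subgroup.

*Step 1: B ⊆ A.*

Suppose the BN-rank is at least 2. If p = 2, then A∩U ≠ 1. If p is odd, a maximal parabolic subgroup P ≥ B contains an involution x and satisfies C_P(O_p(P)) ≤ O_p(P). Hence 1 ≠ [O_p(P),x] ⊆ A∩U.

In both cases Theorem FF gives U ⊆ A. The rank-one subgroups ⟨U_α, U_{−α}⟩ are proper and generated by p-elements, so they lie in A. Their intersections with H generate H. Thus B ⊆ A.

In rank one we have U = [U,H], so it suffices to show that H ⊆ A. In PSL₂(q) and Sz(q), H lies in a dihedral subgroup. In ²G₂(q) with q ≥ 27, it lies in 2 × PSL₂(q). These subgroups are generated by involutions. In PSU₃(3), H is a 2-group, and (c) applies.

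For PSU₃(q) with q ≥ 4, work with the preimage of A in SU₃(q). Let D be the diagonal subgroup with respect to an orthonormal basis. The negatives of the three transposition matrices are involutions normalizing D. Their commutators with D include diag(u,u⁻¹,1) and diag(1,u,u⁻¹) whenever u^{q+1} = 1. These generate D, so D ⊆ A.

The stabilizer K ≅ GU₂(q) of a coordinate line equals SU₂(q)D. The subgroup SU₂(q) is quasisimple and meets D noncentrally. So K is the normal closure of D in K, and K ⊆ A by (b). The image of K contains a conjugate of H. This completes Step 1.

In particular, A now contains all p-elements and all 2-elements.

*Step 2: every proper subgroup K of order divisible by p lies in A.*

A proper parabolic subgroup is generated by conjugates of B, so it lies in A. Let Q be a Sylow p-subgroup of K. By the Borel–Tits theorem, N_G(Q) lies in a proper parabolic subgroup. The Frattini argument now gives K = (A∩K)N_K(Q) ⊆ A.

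*Step 3: semisimple elements.*

Suppose s ∉ A has prime-power order. Then s is semisimple of odd order. It lies in the image of 𝐓^F for some F-stable maximal torus 𝐓. Let W be the Weyl group of 𝐓.

If −1 ∈ W, then by Lang's theorem this element has an F-fixed representative. So a 2-element of G inverts s, and s ∈ A by (b), a contradiction.

Thus the root system is A_{n−1} with n ≥ 3, D_n with n ≥ 5 odd, or E₆. The map F acts on the character group of 𝐓 as εq·w, where ε = ±1 and w ∈ W.

Suppose w stabilizes a nonempty proper root subsystem Ψ. Then 𝐓 and the root groups of Ψ generate an F-stable reductive subgroup. Its fixed points map onto a proper subgroup of G that contains s and has order divisible by p. This contradicts Step 2. We now show that such a Ψ exists in all cases but one.

* If w has even order, take the roots negated by the involution in ⟨w⟩. This set is nonempty because involutions in W are products of orthogonal reflections. It is proper because −1 ∉ W.
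* In D_n, an element of odd order has only positive signed cycles. So it stabilizes a subsystem A_{n−1}.
* In E₆ we have |W| = 2⁷·3⁴·5. If 5 divides the order of w, take the roots fixed by a power of w of order 5. There are some, since there are 72 roots. If w is a 3-element, it fixes one of the 40 subsystems of type 3A₂.
* In A_{n−1}, w preserves a nontrivial partition of {1,…,n}, unless n is prime and w is an n-cycle.

So G is PSL_n(q) (ε = 1) or PSU_n(q) (ε = −1), with n an odd prime. Put z = εq. We have shown that every element of prime-power order outside A lies in a cyclic torus T of order

m = (zⁿ − 1) / ((z − 1)·gcd(n, z − 1)).

The integer (zⁿ−1)/(z−1) is congruent to n modulo z−1. It is divisible by n exactly when z ≡ 1 (mod n), and it is never divisible by n². Hence gcd(m, n(z−1)) = 1.

In particular, all n-elements lie in A. The normalizer of T contains an n-element x inducing u ↦ u^z on T. Since gcd(m, z−1) = 1, observation (b) gives T = [T,x] ⊆ A. This contradiction completes the proof. ∎

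Let Γ(G) be the group with generators [g], for g ∈ G, and relations [g][h] = [gh] whenever ⟨g,h⟩ ≠ G. For noncyclic G, it is the universal completion of the amalgam of proper subgroups of G.

**Theorem 6.2.** If G is nonabelian simple, then the natural map Γ(G) → G is an isomorphism.

*Proof.* Write Γ = Γ(G), and let Z be the kernel. The group G acts on Γ by conjugating the labels of the generators. The subgroup I generated by the elements [x], with x an involution, is invariant under this action. So A = {g : [g] ∈ I} satisfies the hypotheses of Proposition 6.1. Hence I = Γ.

Two involutions x and y generate a dihedral group, which is proper. Therefore [x][y][x]⁻¹ = [xyx⁻¹]. Since I = Γ, conjugation by any γ ∈ Γ agrees with the action of its image in G. It follows that Z is central, and that conjugate elements of G give conjugate generators of Γ.

We claim that Γ is perfect. If not, there is a nonzero homomorphism φ: Γ → ℤ/2, because Γ is generated by involutions. The map g ↦ φ([g]) is a class function, and it is a homomorphism on a Sylow 2-subgroup S of G. By the focal subgroup theorem it vanishes on S∩G′ = S. So φ kills I = Γ, a contradiction.

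For a Sylow subgroup P of G, the preimage of P in Γ is Z × {[g] : g ∈ P}. The transfer associated with its projection onto Z is a homomorphism Γ → Z. On Z it is the map z ↦ z^{|G:P|}. It is trivial because Γ is perfect. The indices |G:P| have greatest common divisor 1, so Z = 1. ∎

## 7. Proofs of Theorem D and Corollary E

*Proof of Theorem D.* The implication (2)⇒(1) is immediate, and (1)⇒(3) follows from Brown's theorem.

Assume (3). If e(G) ≥ 3, then Theorem A gives (2). Otherwise G is nonsolvable and d(G) = 1. A maximal normal subgroup then has no proper supplement, so G/Φ(G) is nonabelian simple. The increasing map X ↦ XΦ(G) shows that C(G) ≃ C(G/Φ(G)).

By Abels and Holz [AH, Theorems 1.4 and 2.4], the coset poset of a noncyclic group is simply connected exactly when the group is the universal completion of the amalgam of its proper subgroups. Theorem 6.2 therefore shows that C(G) is simply connected.

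It remains to show that each vertex link C(H) ∗ (H,G) is connected and has an edge. This is clear if both factors are nonempty. Otherwise H is trivial or maximal, and the link has at least two vertices.

Ramras [R, §4] proved that if C(G) is simply connected, then (1,G) is connected and no maximal subgroup is cyclic of prime-power order. By [B, Proposition 14], C(H) is connected unless H is cyclic of prime-power order. This proves (2). ∎

*Proof of Corollary E.* The lower bounds follow from Theorems A and D. For solvable G, Brown's theorem gives depth C(G) ≤ d(G).

If M is a solvable maximal subgroup of G, then C(M) is a vertex link in C(G). So depth C(G) ≤ d(M)+1. For d(G) = 1, take A₄ < A₅, where d(A₄) = 2. For d(G) = n+2 with n ≥ 0, take

AGL₁(5) × (ℤ/2)ⁿ < S₅ × (ℤ/2)ⁿ,

where both groups have d = n+2. In each case the bound is attained. ∎

## References

[AH] H. Abels and S. Holz, *Higher generation by subgroups*, J. Algebra 160 (1993).

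[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[B] K. S. Brown, *The coset poset and probabilistic zeta function of a finite group*, J. Algebra 225 (2000).

[DH] K. Doerk and T. Hawkes, *Finite Soluble Groups*, de Gruyter, 1992.

[FF] R. J. Flores and R. M. Foote, *Strongly closed subgroups of finite groups*, Adv. Math. 222 (2009); arXiv:0809.3372.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[H] P. Hall, *Complemented groups*, J. London Math. Soc. 12 (1937).

[J] J. Jonsson, *Simplicial Complexes of Graphs*, Lecture Notes in Math. 1928, Springer, 2008.

[MT] G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.

[R] D. A. Ramras, *Connectivity of the coset poset and the subgroup poset of a group*, J. Group Theory 8 (2005); arXiv:math/0210001.

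[SW] J. Shareshian and R. Woodroofe, *Order complexes of coset posets of finite groups are not contractible*, Adv. Math. 291 (2016); arXiv:1406.6067.

[W1] R. Woodroofe, *Shelling the coset poset*, J. Combin. Theory Ser. A 114 (2007); arXiv:math/0306346.

[W2] R. Woodroofe, *Chains of modular elements and shellability*, J. Combin. Theory Ser. A 119 (2012); arXiv:1104.0936.
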